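\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[A Berger type theorem for minimal submanifolds]{A Berger type theorem for the normal holonomy of minimal submanifolds}
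\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete minimal submanifold of the sphere, of codimension at least two, whose restricted normal holonomy group is irreducible. We prove that this group is transitive on the unit sphere of the normal space, unless $M$ is an orbit of the isotropy representation of a symmetric space. In Euclidean space it is always transitive. Without irreducibility, we show that a non-transitive factor of the normal holonomy of a complete analytic submanifold is produced by a symmetric space isotropy group acting on the submanifold if and only if the mean curvature vector is perpendicular to that factor. This applies to every non-transitive factor when the mean curvature is parallel.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a submanifold of $\rr^N$. By the normal holonomy theorem \cite{Olm90}, the normal bundle of the universal cover of $M$ is an orthogonal sum $\nu^0\oplus\nu^1\oplus\dots\oplus\nu^k$ of parallel sub-bundles with the following properties. The bundle $\nu^0$ is flat. The restricted normal holonomy group is a product $K_1\times\dots\times K_k$, where $K_s$ acts only on $\nu^s$, and does so as an irreducible \emph{$s$-representation}, that is, as the isotropy representation of an irreducible symmetric space. We call $\nu^1,\dots,\nu^k$ the \emph{factors} of the normal holonomy. A factor is \emph{transitive} if $K_s$ is transitive on its unit sphere.

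Berger's theorem \cite{Ber55} says that an irreducible Riemannian manifold with non-transitive holonomy is locally symmetric. For submanifolds the role of symmetric spaces is played by the orbits of $s$-representations. The literal analogue of Berger's theorem is false, because normal holonomy is invariant under conformal maps of the ambient space. One has to find natural classes of submanifolds in which it holds. It holds for submanifolds with constant principal curvatures, apart from inhomogeneous isoparametric hypersurfaces \cite{HOT91,Tho91}, and for complete complex submanifolds \cite{CDO11}. For complete minimal submanifolds of the sphere with irreducible normal holonomy, Olmos and Ria\~no-Ria\~no \cite[Theorem C]{OR15} proved it when the codimension has the largest possible value $\frac12n(n+1)-1$. Our first result removes this restriction.

\begin{theor}\label{A}
Let $M$ be a complete immersed minimal submanifold of the sphere or of Euclidean space, of codimension at least two. Assume that its restricted normal holonomy group acts irreducibly on the normal space. Then either this group is transitive on the unit sphere of the normal space, or the ambient space is the sphere and $M$ covers an orbit of an irreducible $s$-representation.
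\end{theor}

A full irreducible complex submanifold of $\mathbb{C}^m$ is minimal and has irreducible normal holonomy \cite{DS00}. So the transitivity theorem of Console, Di Scala and Olmos \cite[Theorem 2]{CDO11} is a special case of Theorem \ref{A}.

When the normal holonomy is reducible, $M$ need not be homogeneous. Nevertheless each non-transitive factor still forces a large group of symmetries.

\begin{theor}\label{B}
Let $M$ be a complete, real analytic, immersed submanifold of $\rr^N$, and let $\nu^1$ be a non-transitive factor of its normal holonomy. The following are equivalent.
\begin{enumerate}
\item The mean curvature vector of $M$ is everywhere perpendicular to $\nu^1$.
\item For a suitable origin there is a splitting $\rr^N=V\oplus V^\perp$ and a compact connected group $G$ that acts on $V$ as an irreducible $s$-representation, acts trivially on $V^\perp$, and leaves $M$ invariant. For $p$ in an open dense subset of $M$, the connected isotropy group $G_p^0$ preserves $\nu^1_p$ and has the same orbits in it as the restricted normal holonomy group.
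\end{enumerate}
\end{theor}

Submanifolds with parallel mean curvature vector are real analytic, by elliptic regularity, and they satisfy (1) for every factor. They include the minimal submanifolds of Euclidean space and of the sphere. Thus, if a complete submanifold of this kind has no continuous group of ambient symmetries, all the factors of its normal holonomy are transitive. Remark \ref{sharp} discusses the hypotheses.

Our starting point is the work of Vittone \cite{Vit11} on the nullity distribution $\nul$, the common kernel of the shape operators. He showed that on a complete irreducible submanifold with constant index of nullity any two points are joined by a curve perpendicular to $\nul$, and that locally the only obstruction is a foliation by parallel manifolds. Connectivity results of this type are a basic step in proofs of homogeneity \cite{HOT91,HL99}, and they will be so here. Most of our work goes into showing that the principal curvatures in the directions of $\nu^1$ do not change along curves perpendicular to the nullity of $\nu^1$. Vittone's connectivity phenomenon then gives Theorem \ref{A}. The foliation by parallel manifolds, which comes from \cite{CDO11}, gives Theorem \ref{B}.

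The constancy is obtained as follows. The joint eigenvalues of commuting shape operators form triangles whose sides are parallel to roots, and such triangles can move only by homotheties. Along certain circles of $M$ the homothety factors are reciprocals of trigonometric polynomials of degree one. Completeness keeps their poles off the real axis, and minimality then removes them.

The idea of separating the trace-free part of the shape operators from the mean curvature, and of using the Dupin condition on it, appears in \cite{OR15} for maximal codimension. The rank rigidity theorems \cite{Olm94,CLO26} concern the flat part $\nu^0$ and are complementary to our results. Olmos \cite{Olm94} conjectured a Berger type theorem for homogeneous submanifolds. We make no homogeneity assumption and do not discuss that problem.

\section{Basic definitions and general properties}

Submanifolds are connected, immersed and real analytic. Passing to the universal cover, we take $M$ simply connected. A submanifold of the unit sphere is regarded as a Euclidean submanifold, so its position vector lies in $\nu^0$. We write $\nabla$, $\nabla^\perp$, $\alpha$ and $A$ for the Levi-Civita connection, the normal connection, the second fundamental form and the shape operator. General references are \cite{BCO03,DT19}.

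\subsection{A non-transitive factor}
Fix a non-transitive factor $\nu^1$, with orthogonal complement $\nu'$, and write $\alpha=\alpha^1+\alpha'$ accordingly. By the Ricci equation
$$\ip{R^\perp(X,Y)\zeta}{\zeta'}=\ip{[A_\zeta,A_{\zeta'}]X}{Y},$$
the shape operators of $\nu^1$ commute with those of $\nu'$. Let $\dd=\bigcap_{\zeta\in\nu^1}\ker A_\zeta$ be the \emph{nullity of $\nu^1$}. A non-zero tangent vector is called \emph{umbilic} if it is an eigenvector of every $A_\zeta$, $\zeta\in\nu^1$.

Fix $o\in M$ and put $\fp=\nu^1_o$ and $K=K_1$. Let $P\to M$ be the principal $K$-bundle of all parallel transports $u:\fp\to\nu^1_p$. We denote by $X^h$ the horizontal lift of $X\in TM$, and we regard $Z\in\fk$ as a vertical field on $P$. Tensors of $M$ are pulled back to $P$, and $\nabla_X$ then means differentiation along $X^h$. An object annihilated by all $Z\in\fk$ is \emph{vertically constant}.

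There is a simple non-compact Lie algebra $\fg=\fk\oplus\fp$ whose isotropy representation is that of $K$. Let $\fa\subset\fp$ be maximal abelian and let $\pr:\fp\to\fa$ be the orthogonal projection. Non-transitivity means that $\dim\fa\geq2$. We regard the roots as vectors of $\fa$ and use the decompositions
$$\fk=\fm\oplus\bigoplus_{\beta>0}\fk_\beta,\qquad \fp=\fa\oplus\bigoplus_{\beta>0}\fp_\beta .$$
Here $\fm\cdot\fa=0$, and there is an isomorphism $Z\mapsto\eta$ from $\fk_\beta$ to $\fp_\beta$ with $Z\xi=\ip{\beta}{\xi}\eta$ and $[\eta,\xi]=\ip{\beta}{\xi}Z$ for $\xi\in\fa$. The curvature of $\nu^1$ takes values in the holonomy algebra. So the Ricci equation gives, for $u\in P_p$, a linear map $r_u:\fk\to\mathfrak{so}(T_pM)$ such that
\begin{equation}\label{ricci}
[A_{u\eta},A_{u\eta'}]=r_u[\eta,\eta'],\qquad \eta,\eta'\in\fp .
\end{equation}

\begin{lemma}\label{alg}
\begin{enumerate}
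\item For a root $\beta$, put $\fq_\beta=\fa\oplus\bigoplus_{\gamma\notin\rr\beta}\fp_\gamma$. Then $[\fq_\beta,\fq_\beta]$ spans $\fk$.
\item Let $\zeta\in\nu^1_p$ and $0\neq\xi\in\fa$. If $\ip{\zeta}{u\xi}$ is constant on a non-empty open subset of $P_p$, then $\zeta=0$. In particular, if $w\in\fa$ and $w+\pr u^{-1}\zeta=0$ on such a set, then $w=0$ and $\zeta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z\in\fk$ be perpendicular to $[\fq_\beta,\fq_\beta]$, so that $Z\fq_\beta\perp\fq_\beta$. Since $[\fa,\fp_\gamma]=\fk_\gamma$, we have $Z\in\fm\oplus\bigoplus_{\gamma\in\rr\beta}\fk_\gamma$. Such an element preserves $\bigoplus_{\gamma\notin\rr\beta}\fp_\gamma$, and hence annihilates it. It also annihilates $\beta^\perp\subset\fa$, and therefore commutes with $\fk_\gamma=[\beta^\perp,\fp_\gamma]$ for $\gamma\notin\rr\beta$. So $Z$ centralizes the subalgebra generated by the root spaces $\fg_\gamma$, $\gamma\notin\rr\beta$. This subalgebra is normalized by the remaining root spaces and by $\fm\oplus\fa$. It is thus a non-zero ideal, equal to $\fg$, and $Z=0$.

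(2) By analyticity the function is constant on $P_p$, and its average is zero. The orbit $K\xi$ spans $\fp$, so $\zeta=0$.
\end{proof}

\subsection{Weights}
For $u\in P_p$ the operators $A_{u\xi}$, $\xi\in\fa$, commute. Hence $T_pM=\bigoplus E_j$, with $A_{u\xi}=\ip{\lambda_j}{\xi}$ on $E_j$, for distinct \emph{weights} $\lambda_j\in\fa$. Let $\Pi_j$ be the orthogonal projection onto $E_j$ and let $d_j=\dim E_j$.

We work on a connected open set $U\subset P$, with connected fibers over an open set $U_0\subset M$. We choose it so that the weights are analytic, the $d_j$ are constant, and the curvature of $\nu^1$ does not vanish. We will shrink $U$ finitely many times without changing notation. In particular we assume that \emph{each of the finitely many analytic equations considered below holds either everywhere or nowhere on $U$}. Examples are the collinearity of three weights and the equations $\sum_{l\in J}d_l(\lambda_l-\lambda_i)=0$.

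By the Codazzi equation, $S(X,Y,W)=\pr u^{-1}(\overline\nabla_X\alpha^1)(Y,W)$ is symmetric. For sections $Y,Y'$ of $E_j$ and $W$ of $E_l$, $l\neq j$, horizontal differentiation gives
\begin{equation}\label{S}
S(X,Y,Y')=\ip{Y}{Y'}X^h\lambda_j,\qquad S(X,Y,W)=\ip{\nabla_XY}{W}(\lambda_j-\lambda_l).
\end{equation}
We record the consequences of the symmetry. There is a vector $\kappa_j\perp E_j$ such that the component of $\nabla_YY'$ perpendicular to $E_j$ is $\ip{Y}{Y'}\kappa_j$, and
\begin{equation}\label{hor}
X^h\lambda_j=\ip{\kappa_j}{X}(\lambda_j-\lambda_m),\qquad X\in E_m,\ m\neq j.
\end{equation}
If $d_j\geq2$, then $X^h\lambda_j=0$ for $X\in E_j$. Finally, $S$ vanishes on $E_i\times E_j\times E_l$ when $\lambda_i,\lambda_j,\lambda_l$ are not collinear.

Now differentiate $A_{u\xi}\Pi_j=\ip{\lambda_j}{\xi}\Pi_j$ along $Z\in\fk$. The diagonal block shows that $\Pi_jA_\zeta\Pi_j=\ip{h_j}{\zeta}\Pi_j$ for all $\zeta\in\nu^1$, where $h_j\in\nu^1$ is determined by
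\begin{equation}\label{vert}
\ip{h_j}{u\xi}=\ip{\lambda_j}{\xi},\qquad \ip{h_j}{uZ\xi}=\ip{Z\lambda_j}{\xi}.
\end{equation}
In particular $\fm\lambda_j=0$ and $\fk_\beta\lambda_j\subset\rr\beta$. The other blocks give
\begin{equation}\label{proj}
\ip{\lambda_j-\lambda_m}{\xi}\,\Pi_m(Z\Pi_j)=\Pi_mA_{uZ\xi}\Pi_j,\qquad m\neq j.
\end{equation}
We will also use the following remark. If $B$ is an endomorphism of $T_pM$ commuting with all $A_\zeta$, $\zeta\in\nu^1$, then $\tr(B\Pi_j)$ is vertically constant. Indeed, $B$ is block diagonal, while $Z\Pi_j$ has no diagonal blocks.

Two indices $j\neq l$ are \emph{joined through $\beta$} if $\Pi_lA_{u\eta}\Pi_j\neq0$ for some $\eta\in\fp_\beta$. Applying \eqref{ricci} to $\eta$ and $\xi\in\fa$, we see that then
$$\lambda_j-\lambda_l\in\rr\beta\qquad\text{and}\qquad\Pi_l\,r_u(\fk)\,\Pi_j\neq0 .$$
An index joined to no other is \emph{isolated}. Not all indices are isolated, since the shape operators of $\nu^1$ do not commute.

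\begin{lemma}\label{tri}
\begin{enumerate}
\item If $j$ and $l$ are joined through $\beta$, some $m$ is joined to both through roots not in $\rr\beta$. Thus $\lambda_j,\lambda_l,\lambda_m$ is a non-degenerate triangle whose sides are parallel to roots.
\item Let $0\ne X\in E_j$. If for some root $\beta$ one has $A_{u\eta}X\in E_j$ for all $\eta\in\fq_\beta$, then $X$ is umbilic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $\Pi_lA_{u\eta}A_{u\eta'}\Pi_j=0$ for all $\eta,\eta'\in\fq_\beta$. Then $\Pi_l\,r_u(\fk)\,\Pi_j=0$ by \eqref{ricci} and Lemma \ref{alg}, a contradiction.

(2) The vector $X$ is an eigenvector of every $A_{u\eta}$, $\eta\in\fq_\beta$. So $r_u(\fk)X=0$. Hence, for all $\eta\in\fp$ and $\xi\in\fa$, we have $[A_{u\xi},A_{u\eta}]X=0$. This says that $A_{u\eta}X\in E_j$, and so $A_{u\eta}X=\ip{h_j}{u\eta}X$.
\end{proof}

\subsection{Foliating a holonomy tube}\label{tube}
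Let $\fa'$ be the sum of $\nu^0_o$ and of maximal abelian subspaces of the other factors. On the holonomy bundle of the whole normal bundle, the shape operators of $\fa\oplus\fa'$ have common eigenspaces $F\subset E_j$, with weights $\Lambda=(\lambda_j,y)$. Let $\xi_0\in\fa\oplus\fa'$ be small and regular. The points $p+u\xi_0$ form, locally, a submanifold $\hat M$ with flat normal bundle, a \emph{principal holonomy tube} \cite{HOT91}. We identify $\fa\oplus\fa'$ with its space of parallel normal fields. The projection $\hat M\to M$ is the displacement by the field $-\xi_0$.

The curvature distributions of $\hat M$ are of two types. The \emph{horizontal} ones are the spaces $F$, with curvature normals $\Lambda/(1-\ip{\Lambda}{\xi_0})$. The \emph{vertical} ones $V_\beta$ have the parallel curvature normals $-\beta/\ip{\beta}{\xi_0}$, where $\beta$ is a root of any factor.

We will use the following known results.
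\begin{enumerate}
\item[(T1)] If a curvature normal is parallel along its own curvature distribution, then the leaves of that distribution are open parts of round spheres or affine subspaces (\cite{Rec76}, \cite[Ch.~1]{DT19}).
\item[(T2)] Let $\xi$ be a parallel normal field of $\hat M$ whose shape operator has constant rank, and let $\ee$ be the orthogonal complement of its kernel. Near a generic point, the classes of points that can be joined by curves tangent to $\ee$ form a foliation. Each leaf is invariant under the shape operators of $\hat M$ and has flat normal bundle, and the nearby leaves are its parallel manifolds (\cite[\S1.4 and Proposition 2]{CDO11}; cf.~\cite[\S2.3]{Vit11}).
\item[(T3)] An isoparametric submanifold is an open part of a product of an affine subspace and of compact irreducible isoparametric submanifolds, each contained in a sphere \cite{Ter87,PT88}. A compact, full, irreducible isoparametric submanifold of Euclidean codimension at least three is a principal orbit of an irreducible $s$-representation \cite{Tho91}.
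\end{enumerate}

\section{The Local Theorem}

In this section neither completeness nor any condition on the mean curvature is assumed.

\begin{thm}\label{local}
There are maps $\mu_j:U_0\to\fa$, sections $H_j$ of $\nu^1$ and vector fields $k_j$ on $U_0$ with the following properties.
\begin{enumerate}
\item $\lambda_j=\mu_j+\pr u^{-1}H_j$ and $h_j=u\mu_j+H_j$. If $j$ and $l$ are joined, then $H_j=H_l$. If $E_j$ contains an umbilic vector, in particular if $j$ is isolated, then $\mu_j=0$.
\item $\kappa_j$ is the component of $k_j$ perpendicular to $E_j$. If $j$ is isolated, then $E_j$ is vertically constant and $k_j=\kappa_j$. If $j$ is joined to $l$ and $\mu_j\neq0$, then $k_j-k_l\in E_l$.
\item If $j$ is not isolated, then $k_j$ is a gradient, $\lambda_j$ is constant along $E_j^h$, and for every tangent vector $X$
\begin{equation}\label{rib}
X\mu_j=\ip{k_j}{X}\mu_j,\qquad \nabla^\perp_XH_j=\ip{k_j}{X}H_j-\alpha^1(k_j,X).
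\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Let $j,l$ be joined through $\beta$ and put $e=\lambda_j-\lambda_l$. If $Z\in\fk_\gamma$ with $\gamma\notin\rr\beta$, then $Ze\in\rr\beta\cap\rr\gamma=0$. If $\gamma\in\rr\beta$, the same argument applies to the other two sides of the triangle of Lemma \ref{tri}, so again $Ze=0$. Hence $e$ is vertically constant.

Let $C$ be a connected component of the graph of joined indices. The space $T_C=\bigoplus_{j\in C}E_j$ is vertically constant by \eqref{proj}. For $j\in C$, let $H_j$ be the trace of $\alpha^1$ on $T_C$ divided by $\dim T_C$. Then $\pr u^{-1}H_j$ is the weighted mean of the weights in $C$. So $\mu_j=\lambda_j-\pr u^{-1}H_j$ is vertically constant, and the formula for $h_j$ follows from \eqref{vert}. If $E_j$ contains an umbilic vector, then $\lambda_j=\pr u^{-1}\zeta$ along the fiber for a fixed $\zeta$, and $\mu_j=0$ by Lemma \ref{alg}. This proves (1).

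Consider again the triangle with side $e$, and let $X\in E_m$, with $m$ arbitrary. The sides of the triangle have fixed directions and sum to zero. So they have the same logarithmic derivative $c=\ip{k_e}{X}$, where $k_e=\grad\log|e|$. It follows that the vector
$$w=X^h\lambda_s-c(\lambda_s-\lambda_m)$$
is the same for the three vertices $\lambda_s$. By \eqref{hor}, $w$ is a multiple of $\lambda_s-\lambda_m$ for each vertex with $s\ne m$. These differences span at least a plane, so $w=0$. Thus
\begin{equation}\label{homot}
X^h\lambda_j=\ip{k_e}{X}(\lambda_j-\lambda_m)\qquad\text{for all }m\text{ and all }X\in E_m .
\end{equation}
In particular $\lambda_j$ is constant along $E_j^h$, and $k_e-\kappa_j\in E_j$. By linearity, \eqref{homot} gives for every $X$
$$X\mu_j+\pr u^{-1}\nabla_X^\perp H_j=\ip{k_e}{X}(\mu_j+\pr u^{-1}H_j)-\pr u^{-1}\alpha^1(k_e,X).$$
By Lemma \ref{alg}(2) this is \eqref{rib} with $k_e$ in place of $k_j$.

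If $j$ is not isolated, we put $k_j=k_e$ for one side $e$ at $j$. When $\mu_j\neq0$, \eqref{rib} shows that $k_e=\grad\log|\mu_j|$ for every such side. If $j$ is isolated, we put $k_j=\kappa_j$, which is vertically constant because $E_j$ is. Statements (2) and (3) follow.
\end{proof}

For the rest of the paper, \emph{$i$ denotes an index for which $|\mu_i|$ is maximal on $U_0$}. Joined indices have different $\mu$, so $\mu_i\neq0$. Hence $i$ is not isolated and $E_i$ contains no umbilic vector. By Lemma \ref{alg} we may assume that $\lambda_i$ vanishes nowhere. For $j\neq i$, let $[j]$ be the set of $l\ne i$ such that $\lambda_l$ lies on the line through $\lambda_i$ and $\lambda_j$.

\begin{lemma}\label{line}
Let $l\in[j]$ and write $\lambda_j-\lambda_i=t(\lambda_l-\lambda_i)$. Then $t$ is vertically constant, and
\begin{equation}\label{rel}
\ip{k_j-k_i}{X}=t\,\ip{k_l-k_i}{X},\qquad X\in E_i .
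\end{equation}
If the line is parallel to a root, then $H_j=H_i$.
\end{lemma}
\begin{proof}
Suppose the line is parallel to a root $\beta$. Pair $\lambda_j-\lambda_i$ with a non-zero $\xi\perp\beta$. Lemma \ref{alg}(2) gives $H_j=H_i$, and likewise $H_l=H_i$. So both differences of weights, and hence $t$, are vertically constant. Suppose instead that the line is parallel to no root. For $Z\in\fk_\beta$ we have $(Zt)(\lambda_l-\lambda_i)\in\rr\beta$, so $Zt=0$.

Let $\lambda_m$ be off the line and let $Y\in E_m$. Differentiate the definition of $t$ along $Y^h$, use \eqref{hor}, and reduce modulo the direction of the line. We get that $Y$ is perpendicular to
$$\Delta=k_j-k_i-t(k_l-k_i).$$
So the vertically constant vector $\Delta$ is fixed by $\Pi=\Pi_i+\sum_{s\in[j]}\Pi_s$, and therefore $(Z\Pi)\Delta=0$ for all $Z\in\fk$.

Take $Z\in\fk_\gamma$, with corresponding $\eta\in\fp_\gamma$, and expand $\Pi_m(Z\Pi)\Delta=0$ by \eqref{proj}. Only the weights $\lambda_s$ on the line with $\lambda_s-\lambda_m\in\rr\gamma$ contribute, and there is at most one of them. Hence $\Pi_mA_{u\eta}\Pi_i\Delta=0$ for every $m$ off the line. The indices on the line can be joined to $i$ only through roots parallel to the line. By Lemma \ref{tri}(2), $\Pi_i\Delta$ is either zero or umbilic. So it is zero, which is \eqref{rel}.
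\end{proof}

\begin{lemma}\label{circles}
At each $u\in U$, the space $E_i$ is spanned by initial velocities of arcs of round circles $\gamma$ in $M$ whose horizontal lifts through $u$ are tangent to $E_i^h$. Parametrize such an arc by the angle $\theta$ and put
$$\rho_j(\theta)=\exp\Big(-\int_0^\theta\ip{k_j}{\gamma'}\Big).$$
Then along the lift $\lambda_i$ is constant, and $\lambda_j-\lambda_i=c_j/\rho_j$ for $j\neq i$, with $c_j\in\fa\setminus\{0\}$ constant. Each $\rho_j$ is a linear combination of $1$, $\cos\theta$ and $\sin\theta$.
\end{lemma}
\begin{proof}
\emph{Existence of the circles.} Let $F\subset E_i$ be a horizontal curvature distribution of the tube $\hat M$, with weight $\Lambda=(\lambda_i,y)$. The common eigenspace of $\fa'$ with weight $y$ is invariant under the shape operators of $\nu^1$, and it contains vectors that are not umbilic. So its dimension is at least two, and $y$ is constant along it by the Codazzi equation. Since $\lambda_i$ is constant along $E_i^h$, the weight $\Lambda\neq0$ is constant along $F$. By (T1) the leaves of $F$ are open parts of round spheres. On a leaf, the differential of $\hat M\to M$ is the constant scalar $(1-\ip{\Lambda}{\xi_0})^{-1}$, so this projection is a homothety there. The images of the great circles of the leaves are the required circles. The formula for $\lambda_j-\lambda_i$ follows from \eqref{hor}.

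Call a function of $\theta$ \emph{affine} if it is a combination of $1$, $\cos\theta$ and $\sin\theta$. Fix $\xi\in\fa$ that is not perpendicular to any root or to any $c_j$, and put $\delta_j=\ip{\lambda_i-\lambda_j}{\xi}$. Along $\gamma$, the function $1/\delta_j$ is a non-zero constant multiple of $\rho_j$.

\emph{The trace on each line is affine.} We claim that
\begin{equation}\label{trace}
\sum_{l\in[j]}\frac{d_l}{\delta_l}\quad\text{is affine along }\gamma .
\end{equation}
We use the light cone model of M\"obius geometry. Give $\rr^N\oplus\rr^2$ the Lorentz product $\ip{x}{x'}+ab'+a'b$. For a point $p$ and a vector $v$ at $p$, put $\pp=(p,1,-|p|^2/2)$ and $\bar v=(v,0,-\ip{p}{v})$. For $\xi'\in\fa$, consider the curvature sphere
$$\sigma_{\xi'}(u)=\overline{u\xi'}+\ip{\lambda_i}{\xi'}\,\pp .$$
Its differential vanishes on $E_i^h\oplus\fm$. By \eqref{hor} and \eqref{vert},
\begin{align*}
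d\sigma_{\xi'}(Y^h)&=\ip{\lambda_i-\lambda_l}{\xi'}\,\big(\bar Y+\ip{\kappa_i}{Y}\pp\big), &&Y\in E_l,\ l\ne i,\\
d\sigma_{\xi'}(Z)&=\ip{\beta}{\xi'}\,\big(\overline{u\eta}+\ip{h_i}{u\eta}\pp\big), &&Z\in\fk_\beta .
\end{align*}
The vectors in parentheses are perpendicular to $\pp$ and have the same inner products as the vectors $Y$ and $u\eta$.

So $\sigma_\xi$ has constant rank near $u$, with kernel $E_i^h\oplus\fm$. Let $Q$ be the local leaf space of this kernel. All the $\sigma_{\xi'}$ descend to $Q$, and $\sigma_\xi$ induces a Riemannian metric on it. The lift of $\gamma$ projects to a single point $q\in Q$.

The endomorphisms $(d\sigma_\xi)^{-1}d\sigma_{\xi'}$ of $T_qQ$ commute. One of their common eigenspaces, say $T$, is the image of the $E_l^h$ with $l\in[j]$ and of the $\fk_\beta$ with $\beta\in\rr c_j$. This subspace does not depend on the point of the lift. Since $\pp$ is perpendicular to the image of $d\sigma_\xi$, we have
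$$\ip{d\sigma_\xi}{d\pp}=-\ip{\Hess\sigma_\xi}{\pp},$$
where the Hessian is taken on $Q$. The trace of the left side over $T$ is the sum in \eqref{trace}, because $d\pp$ vanishes on vertical vectors. The trace of the right side is the product of $\pp$ with a vector that depends only on $q$, and this is affine on a circle. The claim follows.

\emph{The function $\rho_i$ is affine.} Let $l$ be joined to $i$. By Theorem \ref{local}(2), $k_l-k_i\perp E_i$. Then \eqref{rel} gives $\rho_j=\rho_i$ for every $j\in[l]$. The line is parallel to a root, so $H_j=H_i$ and $\lambda_j-\lambda_i=\mu_j-\mu_i\neq0$ for these $j$. Since $|\mu_i|$ is maximal, $\ip{\mu_j-\mu_i}{\mu_i}<0$. So the $\delta_j$, $j\in[l]$, all have the same sign. The sum \eqref{trace} for this line is therefore a non-zero multiple of $\rho_i$.

\emph{All the $\rho_j$ are affine.} Let $l\in[j]$. Since $\delta_j=t\delta_l$, equation \eqref{rel} gives
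$$\Big(\frac1{\delta_j}-\frac1{\delta_l}\Big)'=-\frac{\ip{k_j}{\gamma'}}{\delta_j}+\frac{\ip{k_l}{\gamma'}}{\delta_l}=-\ip{k_i}{\gamma'}\Big(\frac1{\delta_j}-\frac1{\delta_l}\Big).$$
So $1/\delta_j-1/\delta_l$ is a constant multiple of $\rho_i$. The sum \eqref{trace} is then a positive multiple of $1/\delta_j$ plus a constant multiple of $\rho_i$. Hence $1/\delta_j$ is affine.
\end{proof}

\section{The Global Theorem}

In the next two lemmas $M$ is complete and its mean curvature vector is perpendicular to $\nu^1$. Thus $\sum_jd_j\lambda_j=0$.

\begin{lemma}\label{poles}
Every $k_j$ is perpendicular to $E_i$.
\end{lemma}
\begin{proof}
Let $\gamma$ be one of the arcs of Lemma \ref{circles}. Since $M$ is complete and analytic, $\gamma$ extends to a curve in $M$, defined for all real $\theta$, that runs along the whole circle. Let $u(\theta)$ be its horizontal lift. Near $\theta=0$ we have
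$$\tr\big(A_{u(\theta)\xi}-\ip{\lambda_i(u(0))}{\xi}\big)^2=\sum_{j\neq i}\frac{d_j\ip{c_j}{\xi}^2}{\rho_j(\theta)^2}.$$
The left side is analytic on $\rr$. Taking $\xi$ generic, we see that no $\rho_j$, $j\ne i$, has a real zero.

A non-constant real function $a+b\cos\theta+b'\sin\theta$ without real zeros has, modulo $2\pi$, exactly two complex zeros, which are simple and conjugate. Either of them determines the function up to a factor. Since $\rho_j(0)=1$, two different functions $\rho_j$ have no common zero.

Suppose that $\rho_j$ is not constant for some $j\neq i$, and let $J=\{l\neq i:\rho_l=\rho_j\}$. The sum $\sum_{l\neq i}d_lc_l/\rho_l=-n\lambda_i$ is constant. Taking its residue at a zero of $\rho_j$ gives $\sum_{l\in J}d_lc_l=0$. So $\sum_{l\in J}d_l(\lambda_l-\lambda_i)$ vanishes at $u(0)$, and hence on $U$ by our convention. Lemma \ref{alg}(2) yields
$$\sum_{l\in J}d_l(\mu_l-\mu_i)=0 .$$
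Since $|\mu_i|$ is maximal, $\mu_l=\mu_i$ for all $l\in J$.

In particular $\mu_j\neq0$, so $j$ is joined to some $l$. As $H_l=H_j$, we have $\mu_l\neq\mu_j=\mu_i$. Thus $l\neq i$ and $l\notin J$. But $k_j-k_l\in E_l$ is perpendicular to $E_i$, so $\rho_l=\rho_j$. This is a contradiction.

Therefore $\ip{k_j}{\gamma'(0)}=0$ for all $j\neq i$, and the vectors $\gamma'(0)$ span $E_i$. The case $j=i$ follows, because $k_i-k_l\in E_l$ for $l$ joined to $i$.
\end{proof}

\begin{lemma}\label{main}
All the $H_j$ vanish. The weights are vertically constant, and $X^h\lambda_j=0$ whenever $X\perp\dd$.
\end{lemma}
\begin{proof}
By Lemma \ref{poles}, $\kappa_i=k_i$, which is vertically constant.

First let $j$ be an index that is not isolated. Write $k_j=-\grad\log\rho$ for a positive function $\rho$ on $U_0$. Then \eqref{rib} becomes
$$\nabla^\perp_X(\rho H_j)=\alpha^1(\grad\rho,X),$$
an equation familiar from the theory of Ribaucour transformations. Differentiating it and using the Codazzi equation, we get
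$$R^\perp(X,Y)\rho H_j=\alpha^1(\nabla_X\grad\rho,Y)-\alpha^1(\nabla_Y\grad\rho,X).$$
By the Ricci equation, this says that $B=\Hess\rho+\rho A_{H_j}$ commutes with all the shape operators of $\nu^1$. So $\tr(B\Pi_i)$ is vertically constant. Since $\grad\rho\perp E_i$, a unit section $X$ of $E_i$ satisfies $\ip{\nabla_X\grad\rho}{X}=-\ip{\grad\rho}{k_i}$. Hence
$$\tr(B\Pi_i)=d_i\big(-\ip{\grad\rho}{k_i}+\rho\ip{H_j}{u\mu_i+H_i}\big).$$
Thus $\ip{H_j}{u\mu_i}$ is vertically constant, and $H_j=0$ by Lemma \ref{alg}(2). Now \eqref{rib} shows that $k_j\in\dd$.

Next let $j$ be isolated, so that $\mu_j=0$. Suppose that $[j]$ contains some $l\neq j$. By Lemmas \ref{line} and \ref{alg}(2),
$$-\mu_i=t(\mu_l-\mu_i),\qquad H_j-H_i=t(H_l-H_i),\qquad t\neq1 .$$
Then $\mu_l\ne0$, so $l$ is not isolated. Hence $H_l=H_i=0$, and $H_j=0$.

It remains to treat an isolated $j$ with $[j]=\{j\}$. Assume that $H_j\neq0$. Then $E_j\perp\dd$, so $k_i\perp E_j$. Also $k_j\perp E_i$. By \eqref{S}, \eqref{hor} and the absence of a third weight on the line, $S(X,Y,\cdot)=0$ for $X\in E_i$ and $Y\in E_j$. So, for sections $X$ of $E_i$ and $Y$ of $E_j$,
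$$\nabla_XY\in E_j,\qquad \ip{\nabla_WY}{X}=0\quad\text{for every }W.$$
Take $X$ and $Y$ of unit length, with $Y$ vertically constant. Only the term $\nabla_X\nabla_YY$ contributes to the sectional curvature, and
$$\ip{R(X,Y)Y}{X}=\ip{\nabla_Xk_j}{X}=-\ip{k_j}{k_i}.$$
The space $E_j$ is invariant under all shape operators, so $\alpha(X,Y)=0$. Put $\zeta=\alpha'(Y,Y)$. Summing the Gauss equation over an orthonormal basis of $E_i$, we obtain
$$d_i\ip{u\mu_i+H_i}{H_j}+\tr(A_\zeta\Pi_i)=-d_i\ip{k_j}{k_i}.$$
The trace is vertically constant, since $A_\zeta$ commutes with the shape operators of $\nu^1$. So $\ip{u\mu_i}{H_j}$ is vertically constant and $H_j=0$, a contradiction.

We have shown that $\lambda_j=\mu_j$ for all $j$. An isolated weight is zero. For the others, $X^h\lambda_j=\ip{k_j}{X}\lambda_j$ with $k_j\in\dd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume that the normal holonomy is not transitive. Let $\nu^1$ be the normal bundle of $M$ in the ambient space form, whose curvature is $c\in\{0,1\}$. Then $\dd$ is the nullity distribution $\nul$. By Lemma \ref{main} and analyticity, each function $\tr A_{u\xi}^s$, with $\xi\in\fa$ and $s\geq1$, descends to a function $\varphi$ on $M$ whose gradient $T$ lies in $\nul$.

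Thus $\varphi$ is constant along curves perpendicular to $\nul$, and we are in the situation of \cite[Theorem 1]{Vit11}. For the conclusion we need there is a short direct argument. On the open dense set where the index of nullity is minimal, the leaves of $\nul$ are complete \cite{Fer71}. The splitting tensor $C_TX=-(\nabla_XT)^{\nul^\perp}$ on $\nul^\perp$ is symmetric, because $T$ is a gradient. Along the geodesic with initial velocity $T$, the splitting tensor of the velocity satisfies $C'=C^2+c|T|^2\,\mathrm{Id}$ for all time (see \cite{DT19}). If $c=1$, the existence of a real eigenvalue forces $T=0$. If $c=0$, all real eigenvalues must vanish, so $C_T=0$. Then $(\overline\nabla_TA)_\zeta=A_\zeta C_T=0$, and $|T|^2=T\varphi=0$.

So every $\varphi$ is constant. Since $K\fa=\fp$, the submanifold $M$ has constant principal curvatures. It is therefore an isoparametric submanifold or a focal manifold of one \cite{HOT91}.

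If $c=0$, it follows from (T3) that $M$ is the product of an affine subspace and a submanifold of a sphere. Then $M$ has a non-zero parallel normal field, which contradicts the irreducibility of the holonomy.

If $c=1$, then $M$ has no non-zero parallel normal field in the sphere, so it is full and irreducible. The same then holds for its principal holonomy tube, which is isoparametric of Euclidean codimension $\dim\fa+1\geq3$. By (T3) the tube is an orbit of an irreducible $s$-representation, and $M$ covers one of its focal orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If (2) holds, then at a generic point the mean curvature vector is fixed by $G_p^0$, which fixes no non-zero vector of $\nu^1_p$. This gives (1).

Assume (1). Consider the tube $\hat M$ of Section \ref{tube}, over $U$, and a generic $\xi\in\fa$. The orthogonal complement $\ee$ of the kernel of the shape operator of $\xi$ is the sum of the $E_j$ with $\lambda_j\ne0$ and of the $V_\beta$ with $\beta$ a root of $\fa$. By Lemma \ref{main}, all the $\lambda_j$ are constant along $\ee$. Let $\Sigma$ be a leaf of the foliation given by (T2). By analyticity, $T\Sigma$ is spanned by $\ee$ and its iterated brackets.

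\emph{The leaf $\Sigma$ is isoparametric.} Work near a generic point of $\Sigma$, with curvature distributions $F_a$ and curvature normals $\nn_a$. Each $F_a$ lies in a curvature distribution of $\hat M$. As in \eqref{hor},
\begin{equation}\label{cod}
\nabla^\perp_X\nn_a\in\rr(\nn_a-\nn_b),\qquad X\in F_b,\ b\neq a.
\end{equation}
Since the normal bundle is flat, it is enough to show that each $\nn_a$ is parallel along $\ee$.

If $F_a=V_\beta\subset\ee$, then $F_a$ is autoparallel in $\hat M$. So $\nn_a$ is the parallel field $-\beta/\ip{\beta}{\xi_0}$. If $F_a\perp\ee$, the $\fa$-component of $\nn_a$ vanishes identically, while that of $\nn_b$ is non-zero for $F_b\subset\ee$. So $\nn_a$ is parallel along $\ee$ by \eqref{cod}.

For a horizontal $F_a\subset E_j$, put $w_a=\nn_a/(1+\ip{\nn_a}{\xi_0})$. Its $\fa$-component is $\lambda_j$. This change of variable is projective, so \eqref{cod} says that $\nabla^\perp_Xw_a$ is a multiple of $w_a-w_b$ if $X\in F_b$ is horizontal and $b\ne a$, and a multiple of $\beta$ if $X\in V_\beta$. Comparing $\fa$-components, we find that $w_a$ is parallel along the $V_\beta\subset\ee$, and along the $E_m\subset\ee$ with $m\neq j$.

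It remains to differentiate $w_a$ along $E_j$ when $\lambda_j\neq0$. The vectors of $F_a$ are not umbilic. By \eqref{proj} there are a section $X$ of $F_a$ and a vector $Z\in V_\beta\subset\ee$ such that the Euclidean derivative of $X$ along $Z$ has a non-zero component in some $E_l$, $l\neq j$. This derivative is tangent to $\Sigma$, because $X$ and $Z$ lie in different curvature distributions. Hence
\begin{equation}\label{link}
\ip{\nabla^\Sigma_ZX}{F_b}\neq0\quad\text{for some }F_b\subset E_l .
\end{equation}
By the Codazzi equation, the curvature normals of $V_\beta$, $F_a$ and $F_b$ are collinear. This means that $w_a-w_b\in\rr\beta$, so $w_a-w_b=\lambda_j-\lambda_l$. The right side is constant along $\ee$, and $w_b$ is parallel along $E_j$ by the previous paragraph. So $w_a$ is parallel along $E_j$ as well, and $\Sigma$ is isoparametric.

\emph{The leaf $\Sigma$ is an open part of an orbit.} Decompose $\Sigma$ as in (T3). Curvature normals of different factors are perpendicular, and the root system of $\fa$ is irreducible. So all the $V_\beta\subset\ee$ are tangent to the same compact factor. By \eqref{link}, all the horizontal $F_a\subset\ee$ are tangent to that factor too. Since $\ee$ generates $T\Sigma$, there is no other factor.

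Let $V$ be the affine hull of $\Sigma$. The normal space of $\Sigma$ in $V$ is spanned by the curvature normals, so it contains $\fa$. We claim that it is larger. Indeed, $\Sigma$ lies in a sphere, so some normal vector $\zeta$ satisfies $\ip{\nn_a}{\zeta}=1$ for all $a$. If the normal space were $\fa$, the equations for the $V_\beta$ would give $\zeta=-\xi_1$, where $\xi_1$ is the $\fa$-component of $\xi_0$. A horizontal normal would then satisfy $1+\ip{\nn_a}{\xi_0}=0$, which is false. So $\Sigma$ has codimension at least three in $V$.

By (T3), $\Sigma$ is an open part of a principal orbit of an irreducible $s$-representation of a group $G$ on $V$, with origin at the center of the sphere. Let $G$ act trivially on $V^\perp$.

\emph{The group $G$ preserves $M$.} Parallel normal fields of a principal orbit of an $s$-representation are equivariant. By (T2), the leaves near $\Sigma$ are therefore open parts of $G$-orbits. The field $-\xi_0$ restricts to a parallel normal field of each of them, so the projection $\hat M\to M$ is locally equivariant. Hence the Killing fields of $G$ are tangent to $M$ on an open set, and by analyticity everywhere. Since $M$ is complete, it is invariant under $G$.

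Finally, let $x=p+u\xi_0$ be a point of one of these leaves. The group $G_p^0$ normalizes the normal holonomy group, so it preserves $\nu^1_p$. It acts there by elements of $uKu^{-1}$, because an $s$-representation is the identity component of its normalizer \cite[Ch.~6]{BCO03}. The spaces $V_\beta\subset\ee$ are tangent to $G\cdot x$ and project to zero in $M$, so they are generated by the isotropy algebra at $p$. Thus $G_p^0$ is transitive on the principal holonomy orbit of $u\xi_1$. All other holonomy orbits in $\nu^1_p$ are parallel or focal manifolds of this one, so $G^0_p$ is transitive on them too.

This holds for $p$ in an open set. It is a condition on the generic dimensions of the $G$-orbits in $\nu^1$ and in $M$, so by analyticity it holds on an open dense set.
\end{proof}

\begin{rem}\label{sharp}
Let $M_0$ be the Veronese embedding of $\rr P^m$, $m\geq3$. It is minimal in the sphere, and its normal holonomy is the irreducible, non-transitive representation of $SO(m)$ on trace-free symmetric matrices. It shows that none of the three hypotheses of Theorem \ref{A} can be omitted.
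\begin{enumerate}
\item[i)] A generic conformal image of $M_0$ is compact and has the same normal holonomy, but it is not an orbit.
\item[ii)] The cone over $M_0$ is minimal in Euclidean space and has the same normal holonomy, but it is not complete. It is a union of parallel manifolds along its nullity, as in the local theorem of \cite{Vit11}.
\item[iii)] The product of $M_0$ with any compact minimal submanifold of a sphere, suitably scaled, is minimal in a sphere. It has a non-transitive factor and is invariant under $SO(m+1)$, as Theorem \ref{B} predicts, but in general it is not homogeneous.
\end{enumerate}
The proof of Lemma \ref{poles} uses that the circles of Lemma \ref{circles} close up in the ambient space. This can fail in hyperbolic space, about which we make no claim.
\end{rem}

\end{document}
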